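\documentclass[11pt]{article}
\usepackage[english]{babel}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=0.9in]{geometry}
\usepackage{enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{ass}[thm]{Assumption}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\eps}{\varepsilon}
\newcommand{\mcD}{\mathcal D}
\newcommand{\mcE}{\mathcal E}
\newcommand{\mcF}{\mathcal F}
\newcommand{\mcK}{\mathcal K}
\newcommand{\mcL}{\mathcal L}
\newcommand{\mcM}{\mathcal M}
\newcommand{\mcT}{\mathcal T}
\newcommand{\ett}{\mathbf 1}
\newcommand{\QVI}{\mathrm{QVI}}
\newcommand{\VI}{\mathrm{VI}}
\newcommand{\trace}{\mathrm{Tr}}
\DeclareMathOperator*{\esssup}{ess\,sup}

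\begin{document}

\title{Double Obstacle PDEs and Optimal Stopping of BSDEs\\ with Constrained Jumps: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Perninge proved that a partial differential equation (PDE) with a fixed lower obstacle, an impulse-type upper obstacle and a non-local driver has a unique continuous viscosity solution of polynomial growth. He also showed that this solution is the value of an optimal stopping problem for backward stochastic differential equations (BSDEs) with constrained jumps. We give a short proof of both statements, under slightly weaker assumptions. It rests on one comparison estimate in a supremum norm with an explicit radial weight. The estimate solves the penalized equations, shows that their solutions converge, and gives the contraction for the non-local driver. The probabilistic representation then follows from a single stopping time that serves all the penalized problems at once.
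\end{abstract}

\section{Introduction}
The subject of this paper is the PDE
\begin{align}\label{eq:pde}
\begin{cases}
\min\big\{v-h,\ \max\{v-\mcM v,\ -v_t-\mcL v-f(t,x,v(t,\cdot),\sigma^\top\nabla_x v)\}\big\}=0 &\text{on }[0,T)\times\R^d,\\
v(T,\cdot)=\psi,
\end{cases}
\end{align}
whose driver $f$ depends on the whole function $v(t,\cdot)$, with no monotonicity. Here
\[
\mcM v(t,x):=\inf_{e\in E}\{v(t,x+\gamma(t,x,e))+\chi(t,x,e)\},\qquad
\mcL v:=a\cdot\nabla_xv+\tfrac12\trace(\sigma\sigma^\top\nabla_x^2v).
\]
The probabilistic counterpart of \eqref{eq:pde} is built on the jump diffusion $X=X^{t,x}$ given by
\begin{align}\label{eq:sde}
X_s=x+\int_t^sa(r,X_r)dr+\int_t^s\sigma(r,X_r)dW_r+\int_t^s\!\!\int_E\gamma(r,X_{r-},e)\mu(dr,de),
\end{align}
where $W$ is a Brownian motion and $\mu$ is a Poisson random measure with intensity $\lambda$. Put $\Psi(t,x):=\ett_{[t<T]}h(t,x)+\ett_{[t=T]}\psi(x)$. For a stopping time $\tau\ge t$, let $Y^{t,x,\tau}$ be the first component of the maximal solution $(Y,Z,V,K)$, with $K$ non-decreasing, to
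\begin{align}\label{eq:cbsde}
\begin{cases}
Y_s=\Psi(\tau,X_\tau)+\int_s^\tau f(r,X_r,\bar Y(r,\cdot),Z_r)dr-\int_s^\tau Z_rdW_r\\
\qquad\quad-\int_s^\tau\!\int_EV_r(e)\mu(dr,de)-(K_\tau-K_s),\qquad s\in[t,\tau],\\
V_s(e)\ge-\chi(s,X_{s-},e),\qquad d\Prob\otimes ds\otimes\lambda(de)\text{-a.e.}
\end{cases}
\end{align}
The function $\bar Y$ in the driver is itself unknown. It is tied to the optimal stopping problem
\begin{align}\label{eq:stop}
Y^{t,x}_s=\esssup_{\tau\in\mcT_s}Y^{t,x,\tau}_s,\quad s\in[t,T],\qquad\bar Y(t,x)=Y^{t,x}_t.
\end{align}

The main result of Perninge \cite{P24} says that \eqref{eq:pde} has a unique continuous viscosity solution $v$ of polynomial growth, and that $Y^{t,x}_s=v(s,X^{t,x}_s)$ is the unique solution to \eqref{eq:sde}--\eqref{eq:stop}. We prove these statements again, as Theorem~\ref{thm:main} and Corollary~\ref{cor:main}.

Our starting point is that the jumps, and the dependence of $f$ on $v(t,\cdot)$, only involve points $y$ with $|y|\le|x|\vee K_\Gamma$, for a fixed constant $K_\Gamma$. A radially non-decreasing weight $w$ that is constant for $|x|\le K_\Gamma$ is no larger at such points than at $x$. In the norm $\sup|v|/w$, the non-local terms can therefore be estimated as if they were local.\\

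\textbf{Related literature} The proof in \cite{P24} draws on two earlier papers. It obtains the penalized equations from the theory of quasi-variational inequalities (QVIs) with non-local drivers in \cite{P23}. It takes the non-linear Snell envelope, and its dual representation by changes of the jump intensity, from \cite{Pgame}. The contraction is then proved, following \cite{P23}, in an $L^2$-type norm defined by a supremum over controlled reflected diffusions, and needs further dynamic programming arguments. The sequel \cite{Pdouble} builds on these results, and we know of no other proof of the theorem.

We use no result from these papers. The controlled reflected diffusions, the dual representation, the changes of measure and the theory of reflected BSDEs with jumps all drop out, and an explicit barrier replaces the probabilistic treatment of the terminal condition. What we quote is the basic calculus of viscosity solutions \cite{CIL}, the Feynman--Kac formula for Brownian reflected BSDEs \cite{EKPPQ}, and the comparison and decomposition theorems for Lipschitz BSDEs with jumps \cite{QS,GIOOQ}. None of these concerns an implicit obstacle or a constraint on the jumps.

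Several ingredients are borrowed. The plan of freezing the non-local argument and penalizing the upper obstacle is that of \cite{P24}; freezing also appears in \cite{HM16,P23}, and the penalization comes from \cite{KMPZ}. A function much like our weight is used in \cite[Lemma A.1]{P24} to localize a maximum, and exponential weights in time go back to Bielecki \cite{Bie}. The step we add is to use this function as the norm and to make the comparison principle quantitative in it. Our use of the no-free-loop condition follows \cite{HM13,P24}. Half-relaxed limits are due to Barles and Perthame \cite{BP}, the gluing of Brownian BSDEs at jump times is in the spirit of \cite{KL}, and the treatment of constraints by a non-linear Doob--Meyer decomposition originates with Peng \cite{Peng}.\\

\textbf{Outline} Section~\ref{sec:prel} contains the assumptions, the quoted results and the weighted estimate. Section~\ref{sec:local} solves the PDE and the stopping problem for a local driver, and Section~\ref{sec:general} deduces the general case. The weighted estimate is proved in the appendix.

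\section{Preliminaries}\label{sec:prel}
\subsection{Notation}
The Brownian motion $W$ is $d$-dimensional and independent of $\mu$. The compensator of $\mu$ is $dt\,\lambda(de)$, and $E\subset\R^d$ is compact. We work in the augmented filtration $(\mcF_s)$ generated by $W$ and $\mu$. Nothing changes if, for the initial time $t$, one uses the filtration generated by their increments after $t$.
\begin{itemize}
\item $\Pi^g$ is the set of functions on $[0,T]\times\R^d$ of polynomial growth in $x$, uniformly in $t$, and $\Pi^g_c$ is the set of its continuous members.
\item $\mcT_\eta$ is the set of stopping times with values in $[\eta,T]$.
\item $\Lambda(x):=\{y\in\R^d:|y|\le|x|\vee K_\Gamma\}$, where $K_\Gamma>0$ is fixed.
\item In a BSDE, $Y$ is c\`adl\`ag with $\sup_s|Y_s|\in L^2$, and $Z$ and $V$ are predictable and square integrable for $d\Prob\,ds$ and $d\Prob\,ds\,\lambda(de)$, respectively. The processes $K$ and $A$ are predictable, c\`adl\`ag, non-decreasing and square integrable, and start from $0$. A solution is \emph{maximal} if its first component dominates that of every other solution.
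\end{itemize}

\subsection{Assumptions}
The following assumptions are in force throughout.
\begin{ass}
The measure $\lambda$ is finite and its support is $E$.
\end{ass}

\begin{ass}\label{ass:coeff}
\begin{enumerate}[i)]
\item For each $\varphi\in\Pi^g_c$, the function $f^\varphi(t,x,z):=f(t,x,\varphi(t,\cdot),z)$ is continuous in $(t,x)$, uniformly in $z$. Moreover, $f(\cdot,\cdot,0,0)\in\Pi^g$, and there is a $k_f>0$ such that, for $g,\tilde g\in C(\R^d)$,
\begin{align}\label{eq:lip}
|f(t,x,g,z)-f(t,x,\tilde g,\tilde z)|\le k_f\Big(\sup_{\Lambda(x)}|g-\tilde g|+|z-\tilde z|\Big).
\end{align}
\item The functions $h$ and $\psi$ are continuous and of polynomial growth, and $\chi\ge0$ is continuous.
\item (No free $\eps$-loop.) For each $t\in[0,T]$ there are $\delta_1(t),\delta_2(t)>0$ with the following property. If $l\ge1$, $x_{j+1}=x_j+\gamma(t,x_j,e_j)$ for $0\le j<l$, and $|x_l-x_0|\le\delta_1(t)$, then $\sum_{j<l}\chi(t,x_j,e_j)\ge\delta_2(t)$.
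\item $h(T,x)\le\psi(x)\le\psi(x+\gamma(T,x,e))+\chi(T,x,e)$ for all $(x,e)$.
\end{enumerate}
\end{ass}

\begin{ass}\label{ass:sde}
The functions $a$, $\sigma$ and $\gamma$ are continuous, $a$ and $\sigma$ are Lipschitz in $x$ uniformly in $t$, and $x+\gamma(t,x,e)\in\Lambda(x)$ for all $(t,x,e)$.
\end{ass}

These are the assumptions of \cite{P24}, except that $\gamma$ need not be Lipschitz and $\chi$ need not have polynomial growth. The solution to \eqref{eq:sde} is obtained by restarting a diffusion at each of the $N$ jump times of $\mu$ in $(t,T]$. Conditionally on $\mu$, the $p$-th moment of $\sup_s|X_s|$ is at most $C_p^{N+1}(1+|x|^p)$. Since $N$ has a Poisson distribution, $\sup_s|X_s|$ has moments of all orders.

By a \emph{local driver} we mean a function $F(t,x,z)$ that is Lipschitz in $z$ uniformly in $(t,x)$, continuous in $(t,x)$ uniformly in $z$, and satisfies $F(\cdot,\cdot,0)\in\Pi^g$. Each $f^\varphi$ with $\varphi\in\Pi^g_c$ is a local driver.

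\subsection{Viscosity solutions}
We write $J^\pm$ for the parabolic semijets relative to $[0,T]\times\R^d$ and $\bar J^\pm$ for their closures \cite[Section 8]{CIL}. For a local driver $F$, set
\[
H_F(t,x,q,M):=a(t,x)\cdot q+\tfrac12\trace(\sigma\sigma^\top(t,x)M)+F(t,x,\sigma^\top(t,x)q).
\]
Let $\QVI(F)$ denote problem \eqref{eq:pde} with driver $F$. Let $\VI(F)$ denote the single obstacle problem that results from also putting $\mcM v:=+\infty$. With this convention, the definitions below cover both problems.

\begin{defn}
A function $v\in\Pi^g_c$ with $v(T,\cdot)=\psi$ is a \emph{viscosity solution} to $\QVI(F)$ if, at each $(t,x)\in[0,T)\times\R^d$, the quantity
\[
\min\big\{v-h,\ \max\{v-\mcM v,\ -p-H_F(t,x,q,M)\}\big\}
\]
is $\le0$ for $(p,q,M)\in\bar J^+v(t,x)$ and $\ge0$ for $(p,q,M)\in\bar J^-v(t,x)$. It is a viscosity solution to \eqref{eq:pde} if it is one to $\QVI(f^v)$.
\end{defn}

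For semicontinuous functions it is convenient to spell out the two inequalities.

\begin{defn}\label{def:subsuper}
\begin{enumerate}[a)]
\item An upper semicontinuous (u.s.c.) $u\in\Pi^g$ is a \emph{subsolution} if $u(T,\cdot)=\psi$ and the following holds at each $(t,x)$ where $u>h$: we have $u\le\mcM u$ and, if $t<T$, then $p+H_F(t,x,q,M)\ge0$ for all $(p,q,M)\in J^+u(t,x)$.
\item A lower semicontinuous (l.s.c.) $v\in\Pi^g$ is a \emph{supersolution} if $v\ge h$ and the following holds at each $(t,x)$ where $v<\mcM v$: if $t=T$, then $v(T,x)\ge\psi(x)$, and if $t<T$, then $p+H_F(t,x,q,M)\le0$ for all $(p,q,M)\in J^-v(t,x)$.
\end{enumerate}
\end{defn}

\begin{rem}\label{rem:def}
As $E$ is compact, $\mcM$ preserves both kinds of semicontinuity. Hence the inequalities in Definition~\ref{def:subsuper} extend from $J^\pm$ to $\bar J^\pm$. Moreover, it suffices to check $u\le\mcM u$ in a) at points with $t<T$ and $J^+u(t,x)\neq\emptyset$. Indeed, the case $t=T$ is Assumption~\ref{ass:coeff}.iv), while for $t<T$ the maximizers of $u-j|\cdot-(t,x)|^2$ near $(t,x)$ have non-empty superjets and converge to $(t,x)$, with convergence of the values of $u$. In the same way, for continuous $v$, it suffices to check $v\ge h$ where $J^-v\ne\emptyset$. So a function in $\Pi^g_c$ is a viscosity solution if and only if it is both a subsolution and a supersolution.
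\end{rem}

\subsection{Reflected BSDEs and BSDEs with jumps}
The first quoted result concerns the diffusion $\check X=\check X^{t,x}$ that solves \eqref{eq:sde} without the jump term.

\begin{prop}[{\cite[Propositions 3.5 and 3.6, Theorem 5.2, Lemma 8.4, Theorem 8.5]{EKPPQ}}]\label{prop:ekppq}
For each local driver $G$, the problem $\VI(G)$ has a viscosity solution $u\in\Pi^g_c$ with the following property. For each $(t,x)$ there is a pair $(Z,A)$, adapted to the increments of $W$ after $t$ and with $A$ continuous, such that on $[t,T]$
\[
du(s,\check X_s)=-G(s,\check X_s,Z_s)ds+Z_sdW_s-dA_s,\qquad(u-h)(s,\check X_s)\,dA_s=0.
\]
This pair, extended by zero before $t$, depends continuously in $L^2$ on $(t,x)$, and $\E[\int_t^T|Z_s|^2ds+A_T^2]$ has polynomial growth in $x$.
\end{prop}

The viscosity inequalities are stated in \cite{EKPPQ} for $t>0$. They extend to $t=0$ by the usual device of adding $\pm\eps/t$ to the test function. We now insert the jumps, writing
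\[
V^u_s(e):=u(s,X_{s-}+\gamma(s,X_{s-},e))-u(s,X_{s-}).
\]

\begin{lem}\label{lem:glue}
Let $G$ and $u$ be as in Proposition~\ref{prop:ekppq} and let $X=X^{t,x}$. There is a pair $(Z,A)$, with $A$ continuous, such that on $[t,T]$
\[
du(s,X_s)=-G(s,X_s,Z_s)ds+Z_sdW_s+\int_EV^u_s(e)\mu(ds,de)-dA_s,\qquad(u-h)(s,X_s)\,dA_s=0.
\]
\end{lem}

\noindent\emph{Proof.} Let $\theta_0=t$, and let $\theta_1\le\theta_2\le\cdots$ be the jump times of $\mu$ after $t$, capped at $T$. By their $L^2$-continuity, the pairs in Proposition~\ref{prop:ekppq} have versions that are measurable in the initial point. We may substitute the point $(\theta_j,X_{\theta_j})$, as it is independent of the increments of $W$ after $\theta_j$. Call the resulting pair $(Z^j,A^j)$, and use $Z^j$ and $dA^j$ on $(\theta_j,\theta_{j+1}]$. Between jumps $X$ is the restarted diffusion, and the integral of $V^u$ collects the jumps of $u(s,X_s)$, so both identities hold. By the Cauchy--Schwarz inequality, the $L^2$-norm of $(Z^j,A^j_T)$ is at most $C\,\Prob(\theta_j<T)^{1/4}$. This is summable in $j$, so $(Z,A)$ is square integrable.\qed\\

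Next, fix $(t,x)$ and a local driver $F$, and for integers $n\ge0$ put
\[
g_n(s,z,\upsilon):=F(s,X_s,z)-n\int_E(\upsilon(e)+\chi(s,X_{s-},e))^-\lambda(de).
\]
Consider the equation
\begin{align}\label{eq:dec}
dY_s=-g_n(s,Z_s,V_s)ds+Z_sdW_s+\int_EV_s(e)\mu(ds,de)+dK_s.
\end{align}
For stopping times $t\le\eta\le\tau\le T$ and $\xi\in L^2(\mcF_\tau)$, let $\mcE^n_{\eta,\tau}[\xi]$ be the value at $\eta$ of the solution with $K=0$ and $Y_\tau=\xi$. An optional process $Y$ on $[t,\tau]$, dominated by a variable in $L^2$, is an \emph{$\mcE^n$-submartingale} if $Y_\eta\le\mcE^n_{\eta,\theta}[Y_\theta]$ for all stopping times $t\le\eta\le\theta\le\tau$. Supermartingales are defined by the reverse inequality.

\begin{prop}\label{prop:bsde}
\begin{enumerate}[a)]
\item \emph{(\cite{QS})} The value $\mcE^n_{\eta,\tau}[\xi]$ is well defined and time consistent. It is $L^2$-continuous and non-decreasing in $\xi$, and non-increasing in $n$.
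\item \emph{(\cite[Theorem 5.2]{GIOOQ})} A solution to \eqref{eq:dec} is an $\mcE^n$-submartingale, and a solution with $-dK$ in place of $dK$ is an $\mcE^n$-supermartingale. Conversely, an $\mcE^n$-submartingale with right u.s.c.\ paths is c\`adl\`ag and satisfies \eqref{eq:dec} for some $(Z,V,K)$.
\end{enumerate}
\end{prop}

Both references use the compensated measure, for which our driver is $g_n-\int_E\upsilon\,d\lambda$ on $(t,\tau]$ and is taken to be zero elsewhere. They require a Lipschitz driver whose slopes in $\upsilon(e)$ are bounded and at least $-1$, and ours lie in $[-1,n-1]$. The decomposition in \cite{GIOOQ} has one more term, the sum of the right jumps $Y_{s+}-Y_s\ge0$, which vanishes when $Y$ is right u.s.c. The references take $W$ to be scalar, but its dimension plays no role in their proofs.

\subsection{Preliminary estimates}
For $k>0$, put $\mcD_k\phi:=\phi_t+\mcL\phi+k|\sigma^\top\nabla_x\phi|$. For an integer $\ell\ge3$ and $\beta>0$, consider the $C^2$ function
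\[
w(t,x):=e^{\beta(T-t)}\Big(1+\big((|x|^2-K_\Gamma^2)^+\big)^\ell\Big).
\]
It is comparable to $1+|x|^{2\ell}$ and satisfies
\begin{align}\label{eq:w1}
w(t,y)\le w(t,x)\qquad\text{for all }y\in\Lambda(x).
\end{align}
Since $a$ and $\sigma$ grow at most linearly, $\mcD_kw\le(C-\beta)w$ with $C$ independent of $\beta$. For $\beta$ large we therefore have
\begin{align}\label{eq:w2}
\mcD_kw\le-2kw,
\end{align}
and we then call $w$ a \emph{$k$-weight}. As $\ell$ is arbitrary, any finitely many functions in $\Pi^g$ are $o(w)$ as $|x|\to\infty$ for a suitable $k$-weight $w$.

The following estimate is proved in Appendix~\ref{app}. For $c=0$ it is a comparison principle.

\begin{prop}\label{prop:comp}
Let $F$ and $G$ be local drivers, with $F$ being $k$-Lipschitz in $z$. Let $w$ be a $k$-weight, and suppose that $F\le G+2kcw$ for a constant $c\ge0$. If $u$ is a subsolution to $\QVI(F)$ and $v$ is a supersolution to $\QVI(G)$, then
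\[
u\le v+cw\qquad\text{on }[0,T]\times\R^d.
\]
The same holds with $\VI$ in place of $\QVI$.
\end{prop}

It reduces non-local drivers to local ones.

\begin{lem}\label{lem:fix}
Suppose that $\QVI(F)$ has a viscosity solution $S(F)\in\Pi^g_c$ for every local driver $F$. Then, for any $f$ satisfying Assumption~\ref{ass:coeff}.i), exactly one $v\in\Pi^g_c$ solves $\QVI(f^v)$. The same holds with $\VI$ in place of $\QVI$.
\end{lem}

\noindent\emph{Proof.} By Proposition~\ref{prop:comp}, $S(F)$ is unique, so we are looking for fixed points of $\Phi(\varphi):=S(f^\varphi)$. Let $w$ be a $k_f$-weight with $\Phi(0)/w$ bounded, and let $B_w$ be the Banach space of continuous functions with $\|\varphi\|_w:=\sup|\varphi|/w<\infty$. For $\varphi,\tilde\varphi\in B_w$, \eqref{eq:lip} and \eqref{eq:w1} give
\[
|f^\varphi-f^{\tilde\varphi}|\le k_f\|\varphi-\tilde\varphi\|_w\,w.
\]
Proposition~\ref{prop:comp}, applied in both directions, now yields
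\[
\|\Phi(\varphi)-\Phi(\tilde\varphi)\|_w\le\tfrac12\|\varphi-\tilde\varphi\|_w.
\]
Thus $\Phi$ maps $B_w$ into itself and has a unique fixed point there. Any two fixed points in $\Pi^g_c$ lie in a common space $B_w$ of this kind, and hence coincide.\qed

\section{The local setting}\label{sec:local}
In this section we fix a local driver $F$, with Lipschitz constant $k>0$. We penalize the upper obstacle by means of
\[
\mcK\varphi(t,x):=\int_E\big(\varphi(t,x)-\varphi(t,x+\gamma(t,x,e))-\chi(t,x,e)\big)^+\lambda(de),
\]
which vanishes wherever $\varphi\le\mcM\varphi$. Both $x$ and $x+\gamma(t,x,e)$ lie in $\Lambda(x)$, so $F-n\mcK$ is itself a non-local driver satisfying Assumption~\ref{ass:coeff}.i). By Proposition~\ref{prop:ekppq} and Lemma~\ref{lem:fix}, for each $n\ge0$ there is a $v_n\in\Pi^g_c$ that solves $\VI(F-n\mcK v_n)$. Since $\mcK v_n\ge0$, Proposition~\ref{prop:comp} gives
\begin{align}\label{eq:bound}
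h\le v_n\le v_0.
\end{align}

\begin{thm}\label{thm:local}
The problem $\QVI(F)$ has a unique viscosity solution $v\in\Pi^g_c$. Moreover, $v_n\ge v$ for all $n$, and $v_n\to v$ locally uniformly.
\end{thm}

\noindent\emph{Proof.} Let $\overline v(t,x)$ and $\underline v(t,x)$ be the upper and lower limits of $v_n(s,y)$ as $(n,s,y)\to(\infty,t,x)$. By \eqref{eq:bound}, they belong to $\Pi^g$, with $\underline v\ge h$ and $\overline v(T,\cdot)=\psi$. We use the stability of jets \cite[Proposition 4.3 and Lemma 6.1]{CIL}: for $t<T$ and $(p,q,M)\in J^+\overline v(t,x)$, there are $n_j\to\infty$ and $(p_j,q_j,M_j)\in J^+v_{n_j}(t_j,x_j)$ such that
\begin{align}\label{eq:jets}
(t_j,x_j,v_{n_j}(t_j,x_j),p_j,q_j,M_j)\to(t,x,\overline v(t,x),p,q,M).
\end{align}
The same holds for $\underline v$ and $J^-$.

\smallskip
\emph{Subsolution property of $\overline v$.} Suppose that $t<T$, $\overline v(t,x)>h(t,x)$ and $(p,q,M)\in J^+\overline v(t,x)$. Along the sequence \eqref{eq:jets} we eventually have $v_{n_j}>h$, and so
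\[
p_j+H_F(t_j,x_j,q_j,M_j)\ge n_j\mcK v_{n_j}(t_j,x_j)\ge0.
\]
The left-hand side converges. Hence $p+H_F(t,x,q,M)\ge0$ and $\mcK v_{n_j}(t_j,x_j)\to0$, and Fatou's lemma gives $\mcK\overline v(t,x)=0$. The integrand of $\mcK\overline v(t,x)$ is l.s.c.\ in $e$ and $\lambda$ has full support, so the integrand vanishes identically. This means that $\overline v(t,x)\le\mcM\overline v(t,x)$. By Remark~\ref{rem:def}, $\overline v$ is a subsolution.

\smallskip
\emph{Supersolution property of $\underline v$.} Suppose that $\underline v(t,x)<b<\mcM\underline v(t,x)$ for some number $b$. As $E$ is compact, the lower limit of $\mcM v_n(s,y)$ as $(n,s,y)\to(\infty,t,x)$ is at least $\mcM\underline v(t,x)$. So there is a neighbourhood $Q$ of $(t,x)$ on which $\mcM v_n>b$ for all large $n$. For such $n$ the penalty vanishes on $Q\cap\{v_n\le b\}$, that is,
\begin{align}\label{eq:nopen}
p+H_F(s,y,q,M)\le0\quad\text{if }(s,y)\in Q,\ s<T,\ v_n(s,y)\le b\text{ and }(p,q,M)\in J^-v_n(s,y).
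\end{align}
When $t<T$, the required inequality for $\underline v$ follows from \eqref{eq:nopen} and the stability of jets.

Now let $t=T$ and suppose that $\underline v(T,x)<\psi(x)$. We may then take $b<\psi(x)$ and $Q=[T-r,T]\times\bar B_r(x)$, with $r$ so small that $\psi>b$ on the closed ball $\bar B_r(x)$. Put
\[
\varphi(s,y):=b-C_1|y-x|^2-C_2(T-s).
\]
Choose first $C_1$ and then $C_2$ so large that $\varphi\le h$ on the parts of $Q$ where $|y-x|=r$ or $s=T-r$, and
\[
C_2+H_F(s,y,\nabla_y\varphi,\nabla_y^2\varphi)>0\quad\text{on }Q.
\]
Then $v_n\ge\varphi$ on the boundary of $Q$. At a negative interior minimum of $v_n-\varphi$ we would have $v_n<b$, which contradicts \eqref{eq:nopen} for large $n$. Hence $v_n\ge\varphi$ on $Q$ for large $n$. This gives $\underline v(T,x)\ge b$, a contradiction. Thus $\underline v$ is a supersolution.

\smallskip
\emph{Conclusion.} Proposition~\ref{prop:comp} gives $\overline v\le\underline v$. So $v:=\overline v=\underline v$ is a continuous solution and $v_n\to v$ locally uniformly. Each $v_n$ is a supersolution to $\QVI(F)$, because $\mcK v_n=0$ where $v_n<\mcM v_n$. Uniqueness and the inequality $v\le v_n$ therefore also follow from Proposition~\ref{prop:comp}.\qed\\

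We turn to the stopping problem. Fix $(t,x)$ and, for $\tau\in\mcT_t$, consider \eqref{eq:cbsde} with driver $F(r,X_r,Z_r)$. The next lemma is the penalization result of \cite{KMPZ} in the present setting.

\begin{lem}\label{lem:max}
This equation has a unique maximal solution. Its first component $Y^\tau$ satisfies
\[
\mcE^n_{\eta,\tau}[\Psi(\tau,X_\tau)]\searrow Y^\tau_\eta\qquad\text{for all stopping times }t\le\eta\le\tau.
\]
\end{lem}

\noindent\emph{Proof.} Let $U^n_s:=\mcE^n_{s,\tau}[\Psi(\tau,X_\tau)]$. Choose a $k$-weight $w$ and $c>0$ with $|\Psi|\le cw$ and $|F(\cdot,\cdot,0)|\le2kcw$, and set $L_s:=-cw(s,X_s)$. By \eqref{eq:w1}, we have $V^{-cw}\ge0$. It\^o's formula then shows that $L$ satisfies \eqref{eq:dec} for every $n$, with
\[
\frac{dK_s}{ds}=F(s,X_s,-c\sigma^\top\nabla_xw)-c(w_t+\mcL w)\ge F(s,X_s,0)-c\,\mcD_kw\ge0
\]
by \eqref{eq:w2}. Hence $L\le U^n\le U^0$, and $U^n$ decreases to an optional, right u.s.c.\ process $U$ dominated by a variable in $L^2$.

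For $m\ge n$ and $t\le\eta\le\theta\le\tau$, we have $U^m_\eta=\mcE^m_{\eta,\theta}[U^m_\theta]\le\mcE^n_{\eta,\theta}[U^m_\theta]$. Letting $m\to\infty$ shows that $U$ is an $\mcE^n$-submartingale for every $n$. By Proposition~\ref{prop:bsde}, it satisfies \eqref{eq:dec} with some triple $(Z,V,K^n)$. The canonical decomposition of a special semimartingale is unique, so $(Z,V)$ does not depend on $n$, and
\[
K^0_\tau=K^n_\tau+n\int_t^\tau\!\!\int_E(V_s(e)+\chi(s,X_{s-},e))^-\lambda(de)ds\qquad\text{for all }n.
\]
Since $K^n_\tau\ge0$, the integral vanishes. Thus $(U,Z,V,K^0)$ solves the constrained equation.

Any solution to the constrained equation satisfies \eqref{eq:dec} for every $n$, as its penalty is zero. Its first component therefore lies below every $U^n$, and hence below $U$. Finally, the first component determines the others through the canonical decomposition.\qed

\begin{prop}\label{prop:rep}
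Let $v$ be the solution to $\QVI(F)$. For $\eta\in\mcT_t$, put $\tau^*:=\inf\{s\ge\eta:v(s,X_s)=h(s,X_s)\}\wedge T$. Then
\[
v(\eta,X_\eta)=\esssup_{\tau\in\mcT_\eta}Y^\tau_\eta=Y^{\tau^*}_\eta.
\]
\end{prop}

\noindent\emph{Proof.} Let $Y^n_s:=v_n(s,X_s)$ and apply Lemma~\ref{lem:glue} with $G=F-n\mcK v_n$. Since $G(s,X_s,z)=g_n(s,z,V^{v_n}_s)$ for a.e.\ $s$, the process $Y^n$ satisfies \eqref{eq:dec} with $-dA^n$ in place of $dK$. Here $A^n$ is continuous and increases only when $v_n=h$. In particular, $Y^n$ is an $\mcE^n$-supermartingale. As $v_n\ge\Psi$, for each $\tau\in\mcT_\eta$ we get
\[
Y^\tau_\eta\le\mcE^n_{\eta,\tau}[\Psi(\tau,X_\tau)]\le\mcE^n_{\eta,\tau}[Y^n_\tau]\le v_n(\eta,X_\eta).
\]
Letting $n\to\infty$ gives $Y^\tau_\eta\le v(\eta,X_\eta)$.

On $[\eta,\tau^*)$ we have $v_n\ge v>h$ along $X$. So \emph{every} $A^n$ is constant on $[\eta,\tau^*]$, and for $m\ge n$,
\[
v(\eta,X_\eta)\le Y^m_\eta=\mcE^m_{\eta,\tau^*}[Y^m_{\tau^*}]\le\mcE^n_{\eta,\tau^*}[Y^m_{\tau^*}].
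\]
By right-continuity, $v(\tau^*,X_{\tau^*})=\Psi(\tau^*,X_{\tau^*})$, and by \eqref{eq:bound}, $Y^m_{\tau^*}$ converges to this variable in $L^2$. Let first $m\to\infty$ and then $n\to\infty$. By Lemma~\ref{lem:max}, we obtain $v(\eta,X_\eta)\le Y^{\tau^*}_\eta$.\qed

\section{The general setting}\label{sec:general}
We return to the non-local driver $f$.

\begin{thm}\label{thm:main}
Equation \eqref{eq:pde} has exactly one viscosity solution $v$ in $\Pi^g_c$.
\end{thm}

\noindent\emph{Proof.} Theorem~\ref{thm:local} verifies the hypothesis of Lemma~\ref{lem:fix} for $\QVI$.\qed\\

As in the fixed point argument of \cite{P24}, a solution to the stopping problem \eqref{eq:sde}--\eqref{eq:stop} is a family $(Y^{t,x})$ that satisfies these equations with $\bar Y\in\Pi^g_c$.

\begin{cor}\label{cor:main}
The family $Y^{t,x}_s:=v(s,X^{t,x}_s)$ is, up to modification, the unique solution to \eqref{eq:sde}--\eqref{eq:stop}. From any $\eta\in\mcT_t$, it is optimal to stop at $\inf\{s\ge\eta:Y^{t,x}_s=h(s,X^{t,x}_s)\}\wedge T$.
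\end{cor}

\noindent\emph{Proof.} Given $\bar Y\in\Pi^g_c$, let $\Phi(\bar Y)$ be the solution to $\QVI(f^{\bar Y})$. By Lemma~\ref{lem:max}, the maximal solutions to \eqref{eq:cbsde} exist. By Proposition~\ref{prop:rep}, the essential supremum in \eqref{eq:stop} equals $\Phi(\bar Y)(s,X^{t,x}_s)$. The condition $\bar Y(t,x)=Y^{t,x}_t$ thus reads $\bar Y=\Phi(\bar Y)$, which by Theorem~\ref{thm:main} holds if and only if $\bar Y=v$. Optimality of the stopping time is part of Proposition~\ref{prop:rep}.\qed

\appendix
\section{The weighted comparison estimate}\label{app}
\noindent\emph{Proof of Proposition~\ref{prop:comp}.} Take a $k$-weight $\hat w$ with $|u|+|v|=o(\hat w)$ as $|x|\to\infty$, fix $\eps>0$, and put $\phi:=cw+\eps\hat w$. Then $\phi$ satisfies \eqref{eq:w1}, and by \eqref{eq:w2},
\begin{align}\label{eq:strict}
\mcD_k\phi+2kcw<0.
\end{align}
It suffices to prove that $u-v-\phi\le0$ and let $\eps\to0$. Suppose instead that this function has a positive supremum. The supremum is attained, and $u>v\ge h$ at every maximizer.

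\smallskip
\emph{Step 1: some maximizer satisfies $v<\mcM v$.} For $\VI$ there is nothing to prove. For $\QVI$, let $(t,x)$ be a maximizer at which $v\ge\mcM v$. Since $v$ is l.s.c., there is an $e\in E$ such that, with $y:=x+\gamma(t,x,e)$,
\[
v(t,y)\le v(t,x)-\chi(t,x,e).
\]
We also have $u(t,y)\ge u(t,x)-\chi(t,x,e)$, because $u\le\mcM u$ at $(t,x)$, and $\phi(t,y)\le\phi(t,x)$ by \eqref{eq:w1}. So $(t,y)$ is again a maximizer.

If the claim were false, we could repeat this indefinitely. The result would be a sequence $x_{j+1}=x_j+\gamma(t,x_j,e_j)$ in the compact set $\Lambda(x)$ with
\[
\sum_{j\ge0}\chi(t,x_j,e_j)\le v(t,x)-\min_{\Lambda(x)}h(t,\cdot)<\infty.
\]
But infinitely many of the $x_j$ lie in one ball of diameter $\delta_1(t)$, and the cost between two visits to this ball is at least $\delta_2(t)$. This is a contradiction.

\smallskip
\emph{Step 2: doubling the variables.} Let $(\hat t,\hat x)$ be a maximizer as in Step 1. Then $\hat t<T$, since otherwise $v\ge\psi=u$ at this point. Add $|t-\hat t|^2+|x-\hat x|^4$ to $\phi$. This makes $(\hat t,\hat x)$ the only maximizer and preserves \eqref{eq:strict} at $(\hat t,\hat x)$.

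Let $Q:=[0,T]\times\bar B_1(\hat x)$, and let $\omega$ be a modulus of continuity for $(a,\sigma)$ on $Q$. For $i_j\ge j$, let $(t_j,x_j,s_j,y_j)$ maximize
\[
(u-\phi)(t,x)-v(s,y)-\tfrac j2|x-y|^2-\tfrac{i_j}2|t-s|^2
\]
over $Q\times Q$. We have $i_j|t_j-s_j|^2\le C$ with $C$ independent of $j$ and $i_j$, so we may take $i_j$ so large that $\omega(|t_j-s_j|)\le1/j$. The maximum is at least $(u-v-\phi)(\hat t,\hat x)$. By semicontinuity and the uniqueness of the maximizer, it follows that $(t_j,x_j)$ and $(s_j,y_j)$ tend to $(\hat t,\hat x)$, that $j|x_j-y_j|^2\to0$, and that
\[
u(t_j,x_j)\to u(\hat t,\hat x),\qquad v(s_j,y_j)\to v(\hat t,\hat x).
\]
For large $j$, therefore, $t_j,s_j<T$, $u>h$ at $(t_j,x_j)$, and $v<\mcM v$ at $(s_j,y_j)$.

Apply the Crandall--Ishii lemma \cite[Theorem 3.2]{CIL} on the locally compact set $[0,T)\times\R^d$, treating time as one more space variable, and keep the spatial blocks of the matrices. With $p:=i_j(t_j-s_j)$ and $q:=j(x_j-y_j)$, this gives
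\[
(p,q,M)\in\bar J^+(u-\phi)(t_j,x_j),\qquad(p,q,M')\in\bar J^-v(s_j,y_j),
\]
where $\xi^\top M\xi-\zeta^\top M'\zeta\le3j|\xi-\zeta|^2$ for all $\xi,\zeta\in\R^d$. The subsolution inequality with the Lipschitz bound on $F$, and the supersolution inequality with $F\le G+2kcw$, give
\[
0\le p+H_F(t_j,x_j,q,M)+\mcD_k\phi(t_j,x_j),\qquad p+H_F(s_j,y_j,q,M')\le2kcw(s_j,y_j).
\]
Put $\Delta_j:=|a(t_j,x_j)-a(s_j,y_j)|+|\sigma(t_j,x_j)-\sigma(s_j,y_j)|$, so that $\Delta_j\le C(|x_j-y_j|+1/j)$. Combining the two inequalities, we find that
\[
-\mcD_k\phi(t_j,x_j)-2kcw(s_j,y_j)\le Cj\Delta_j\big(\Delta_j+|x_j-y_j|\big)+\sup_z|F(t_j,x_j,z)-F(s_j,y_j,z)|.
\]
The right-hand side tends to $0$, which contradicts \eqref{eq:strict} at $(\hat t,\hat x)$.\qed

\end{document}
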